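\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hh}{\mathfrak h}

\begin{document}

\title{Convergence of the Born Series of a Dirac Particle in an Arbitrary
System of Aharonov-Bohm Solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Born series is studied to all orders for a Dirac particle in any planar
magnetic field of finite total absolute flux $\beta$, measured in flux quanta.
The field may contain any number of Aharonov-Bohm (AB) solenoids and may be
non-Abelian. Every Born term is shown to be a bounded operator on the space of
partial waves, with no counterterms. If $\beta<(\sqrt2-1)/2$, the series
converges in norm to the exact $S$-matrix, uniformly in the energy and in the
arrangement of the flux. For solenoids along a line the same holds for
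$\beta<1/2$, and $SU(2)$ fields show that this constant is optimal.
\end{abstract}

\section{Introduction}

Perturbation theory has an uneven record in the Aharonov-Bohm (AB) problem
\cite{ab}. For a spinless particle it already fails at the lowest order
\cite{feinberg}. For a Dirac particle, the first order \cite{vera} and the
second order \cite{boz} reproduce the exact amplitude \cite{hagen1}. Shikakhwa
and Pak \cite{sp} resolved the first order into eigenstates of the total angular
momentum, and found that the s-wave contributes like every other wave. Hagen
\cite{hagen2} obtained agreement to all orders for one shrinking circular tube,
from its solution in Bessel functions. Related cancellations are known in
Chern-Simons field theories \cite{kim,gomes}. For several solenoids, the results
known to us concern spinless particles. They include a perturbative operator
formula for a finite chain \cite{stovicek}, asymptotics at large separation
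\cite{ito}, and the solution of the two-solenoid problem \cite{bogomolny}.

For weak short-range potentials, convergence of the Born series at all energies
is classical \cite{zemach}. For the planar Dirac operator, the uniform resolvent
estimates of \cite{dfs} cover potentials that are small in
$L^1_xL^\infty_y\cap L^1_yL^\infty_x$. Such potentials are square integrable,
which excludes both a point solenoid and a non-zero total flux. We know of no
convergence criterion that admits these two features without rotational
symmetry. Our purpose is to give one that involves nothing but the total
absolute flux.

Section 2 constructs the Born terms of every order for an arbitrary flux
distribution. Section 3 proves that their sum converges below
$(\sqrt2-1)/2\approx0.207$ flux quanta. Section 4 identifies the sum with the
exact $S$-matrix and makes contact with the partial amplitudes of \cite{sp}.
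Section 5 shows that the threshold for collinear solenoids is exactly $1/2$. The
four results are labelled (A)--(D).

\section{Born amplitudes of arbitrary order for a Dirac particle}

In a field parallel to the third axis and independent of the third coordinate,
the Dirac equation splits into two two-component equations, with masses
$\pm(m^2+p_3^2)^{1/2}$. It is therefore enough to consider
$\boldsymbol\sigma\cdot(\mathbf p-e\mathbf A)+m\sigma_3$ in the plane
$\mathbf r=(x,y)$, with $m$ real, at energies $E>|m|$.

We describe the field by $\mu=-eB/2\pi$, so that an AB solenoid with the usual
flux parameter $\alpha$ is $\mu=\alpha\delta(\mathbf r)$. We let $\mu$ be any
finite measure with values in the Hermitian $N\times N$ matrices, which act on a
colour index, and put
\begin{equation}
\beta=\int\|\mu(d\mathbf r)\| .
\end{equation}
For ordinary solenoids $N=1$ and $\beta=\sum_j|\alpha_j|$.

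Call $\mu$ \emph{regular} if it has compact support and $\mu=dx\,\mu_x(dy)$,
where the total variation $\|\mu_x\|$ is bounded in $x$. We begin with such
fields, and use the axial gauge
\begin{equation}
A_y=0,\qquad eA_x=w(x,y)=\pi\int\sgn(y-b)\,\mu_x(db).
\end{equation}
The commutator in the field strength vanishes in this gauge, so the formula
holds for every $N$. The function $w$ is bounded and vanishes outside a vertical
strip. With a parameter $\lambda$ to count orders, the Hamiltonian is
\begin{equation}
H_\lambda=D_\lambda+m\sigma_3,\qquad
D_\lambda=\sigma_1(p_x-\lambda w)+\sigma_2p_y .
\end{equation}
The mass is removed by the identity
\begin{equation}
T_\kappa(H_\lambda-E)T_\kappa=D_\lambda-\kappa,\qquad
\kappa^2=E^2-m^2,\qquad
T_\kappa=\Big(\frac{E+m}{\kappa}\Big)^{\sigma_3/2}.
\label{mass}
\end{equation}
We allow complex $\kappa\ne0$ with $0\le\arg\kappa\le\pi/2$, and write $k$ for
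real $\kappa$.

We treat $x$ as an evolution variable, as is done for scalar potentials in
\cite{loran}. Write $\psi=\psi_1e_1+\psi_2e_2$, where
$e_1=(e^{-i\pi/4},e^{i\pi/4})/\sqrt2$ and $e_2=\sigma_1e_1$ are the eigenvectors
of $\sigma_2$. Let a hat denote the unitary Fourier transform from $y$ to $\xi$.
The free equation becomes
\[
\partial_x\hat\psi_1=i(\kappa+\xi)\hat\psi_2,\qquad
\partial_x\hat\psi_2=i(\kappa-\xi)\hat\psi_1 .
\]
Taking the arguments of $\kappa\pm\xi$ in $[0,\pi]$, define
\begin{gather}
q=(\kappa-\xi)^{1/2}(\kappa+\xi)^{1/2},\qquad
z=(\kappa-\xi)^{1/4}(\kappa+\xi)^{-1/4},\\
Z\psi=a=(a_+,a_-),\qquad
a_\pm=\frac{z\hat\psi_1\pm z^{-1}\hat\psi_2}{\sqrt2}.
\end{gather}
Note that $\im q\ge0$. For each $x$ we regard $a(x)$ as a vector of
$\hh=L^2(d\xi;\mathbb C^N\oplus\mathbb C^N)$, and we put
$\Gamma(a_+,a_-)=(a_+,-a_-)$. The equation $(D_\lambda-\kappa)\psi=\phi$ now
reads
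\begin{equation}
\partial_xa=i\Gamma qa+i\lambda W(x)a+iZ\sigma_1\phi,
\label{ode}
\end{equation}
where
\begin{equation}
W(x)=\pi\int\mu_x(db)\,\Sigma_b,\qquad \Sigma_b=Z\sgn(y-b)Z^{-1}.
\end{equation}
The outgoing Green operator of $\partial_x-i\Gamma q$ is convolution with
\begin{equation}
G(x)=\tfrac12(\Gamma+\sgn x)\,e^{iq|x|}.
\label{green}
\end{equation}
It satisfies $\|Gg\|_\infty\le\|g\|_1$, where the norms are those of bounded
continuous and of integrable $\hh$-valued functions of $x$. When $\im\kappa>0$,
both $Z$ and $Z^{-1}$ are bounded, and
\begin{equation}
Z(D_0-\kappa)^{-1}=iGZ\sigma_1,\qquad
\langle\psi',\sigma_1\psi\rangle_{L^2(dy)}
=\langle\bar Z\psi',\Gamma Z\psi\rangle .
\label{dict}
\end{equation}
Here $\bar Z$ is $Z$ with $z$ replaced by $\bar z$.

At real energy $Z$ is singular at $\xi=\pm k$. The vertex $\Sigma_b$
nevertheless stays bounded:
\begin{equation}
\|\Sigma_b\|\le\tan\Big(\frac\pi4+\frac\delta2\Big)\le1+\sqrt2,\qquad
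\delta=\frac\pi4-\frac{\arg\kappa}2 .
\label{vertex}
\end{equation}
We prove this by the argument of Helson and Szeg\H{o} \cite{hs}. Let
$\im\kappa>0$. The function
\[
h(\xi)=e^{-i\delta}\Big(\frac{\xi-\bar\kappa}{\xi+\kappa}\Big)^{1/2}
\]
and its reciprocal are bounded and analytic in the upper half-plane. On the real
axis $|h|=|z|^2$ and $|\arg h|\le\delta$, whence
$\big||h|-h\cos\delta\big|\le|h|\sin\delta$. Let $u$ and $v$ be Fourier
transforms of $L^2$ functions supported in $y<0$ and $y>0$, respectively.
Analyticity gives $\int h\,v^\dagger u\,d\xi=0$. In $L^2(|z|^2d\xi)$ we
therefore have $|\langle v,u\rangle|\le\sin\delta\,\|u\|\|v\|$, and so
\[
\|u-v\|^2\le\frac{1+\sin\delta}{1-\sin\delta}\,\|u+v\|^2 .
\]
Using $1/h$ gives the same inequality with the weight $|z|^{-2}$. This proves
(\ref{vertex}) for $b=0$, and $\Sigma_b=e^{-ib\xi}\Sigma_0e^{ib\xi}$.

Now let $\kappa\to k$, and let $g$ be smooth with compact support away from
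$\pm k$. The Hilbert transform of $z^{\mp1}g$ converges in $L^2\cap L^\infty$,
while $z^{\pm1}$ converges in $L^2+L^\infty$. Their product converges in $L^2$.
Hence (\ref{vertex}) also holds at real energy, and $\Sigma_b$ is strongly
continuous in $b$ and $\kappa$ up to the real axis.

For real $k$, let $\hh_k\subset\hh$ consist of the functions supported in
$|\xi|<k$, and let $1_k$ be the projection onto it. The free waves are
$(\Phi f)(x)=e^{i\Gamma qx}f$ with $f\in\hh_k$. In the original variables,
\begin{equation}
Z^{-1}\Phi f=\sqrt{\frac k{2\pi}}\int_{-\pi/2}^{3\pi/2}d\theta\,
\tilde f(\theta)\,e^{ik(x\cos\theta+y\sin\theta)}\,
\frac1{\sqrt2}\begin{pmatrix}e^{-i\theta/2}\\e^{i\theta/2}\end{pmatrix},
\label{free}
\end{equation}
where $\tilde f(\theta)=|k\cos\theta|^{1/2}f_\pm(k\sin\theta)$ for
$\pm\cos\theta>0$. The map $f\mapsto\tilde f$ identifies $\hh_k$ unitarily with
$L^2(d\theta;\mathbb C^N)$. The partial wave with total angular momentum
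$j=l+\frac12$ is $\tilde f=e^{ij\theta}$.

The Lippmann-Schwinger equation is $a=\Phi f+i\lambda GWa$. Reading off the
outgoing waves, $a_\pm$ at $x\to\pm\infty$, gives
\begin{equation}
S(\lambda)f=f+i\lambda\Gamma\int dx\,e^{-i\Gamma qx}1_kW(x)a(x).
\label{S}
\end{equation}
Iteration produces the Born series $S(\lambda)=1+\sum_{n\ge1}\lambda^nS_n$, with
\begin{gather}
S_n[\mu]=(i\pi)^n\int\mu(d\mathbf r_n)\cdots\mu(d\mathbf r_1)\,K_n,
\label{Sn}\\
K_n=\Gamma e^{-i\Gamma qx_n}1_k\,\Sigma_{y_n}G(x_n-x_{n-1})\Sigma_{y_{n-1}}
\cdots G(x_2-x_1)\Sigma_{y_1}e^{i\Gamma qx_1}.\notag
\end{gather}
We have $\|K_n\|\le(1+\sqrt2)^n$. For each ordering of $x_1,\dots,x_n$, the
kernel is strongly continuous up to the points where some $x_j$ coincide. At
such points we define $K_n$ as the average over all orderings of the coinciding
coordinates. Equation (\ref{Sn}) then defines a bounded operator for
\emph{every} finite measure $\mu$.

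This definition is the one that smoothing the field produces. Let $\eta$ be any
regular probability measure, let $\eta_\epsilon$ be $\eta$ shrunk by the factor
$\epsilon$, and put
\begin{equation}
\mu^\epsilon=\eta_\epsilon*(1_{|\mathbf r|<1/\epsilon}\,\mu).
\label{smooth}
\end{equation}
This field is regular and has total variation at most $\beta$. Apart from the
cutoff, $S_n[\mu^\epsilon]$ is given by (\ref{Sn}) with each $\mathbf r_j$ in
$K_n$ shifted by $\epsilon\boldsymbol\zeta_j$, averaged over independent
$\boldsymbol\zeta_j$ with law $\eta$. The shifts separate coinciding $x_j$ with
probability one, and all the resulting orderings are equally likely. By dominated
convergence,
\begin{equation}
S_n[\mu^\epsilon]\to S_n[\mu]\quad\text{strongly as }\epsilon\to0,
\label{limit}
\end{equation}
whatever the profile $\eta$. So no order diverges, however large $\beta$ is.

\section{Convergence of the Born series for an arbitrary flux distribution}

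The bound on $K_n$ already gives convergence for $\pi(1+\sqrt2)\beta<1$. A
monotonicity argument gains a factor $\pi/2$, which is needed for the sharp
result of section 5. The number $\pi/2$ plays the same role in the work of Klaus
and Shaw on the Zakharov-Shabat system \cite{klaus}.

Let $G$ be given by (\ref{green}) with any multiplier $q$ such that $\im q\ge0$.
Let $X(x)$ be a strongly measurable family of operators on $\hh$ with
\begin{equation}
\|X(x)\|\le\rho(x),\qquad \omega=\int\rho\,dx<\frac\pi2 .
\end{equation}
Consider a bounded continuous solution of $a=\Phi f+G(Xa+g)$, with $g$
integrable. We take $f=0$ unless $q$ belongs to a real $k$. Put
$I_\pm=\|a_\pm\|^2$. Differentiating $|a_\pm|^2$ at fixed $\xi$, and then
integrating over $\xi$, shows that $I_\pm$ are absolutely continuous and
\[
\pm I_\pm'\le\pm2\re\langle a_\pm,(Xa+g)_\pm\rangle .
\]
Choose $\varphi_+\in(\omega,\pi/2)$ and $\varphi_-\in(0,\pi/2-\omega)$, and set
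\begin{equation}
c_\pm(x)=\tan\Big(\varphi_\pm\mp\int_{-\infty}^x\rho\Big),\qquad
Q=c_+I_+-c_-I_- .
\end{equation}
The weights are bounded above and away from zero, and
$c_\pm'=\mp\rho(1+c_\pm^2)$. With $\tilde a=(c_+a_+,-c_-a_-)$ we find
\begin{equation}
Q'\le-\rho\big(\|a\|^2+\|\tilde a\|^2\big)+2\re\langle\tilde a,Xa+g\rangle
\le2\|\tilde a\|\,\|g\| .
\label{mono}
\end{equation}

First take $f=0$. Then $I_+(-\infty)=I_-(+\infty)=0$, and integrating
(\ref{mono}) from either end gives $|Q(x)|\le C\|a\|_\infty\|g\|_1$. Subtracting
the functions $Q$ for two values of $\varphi_+$ gives a bound of the same form
for $I_+$, and hence for $I_-$. Thus $\|a\|_\infty\le C\|g\|_1$, with $C$
depending only on $\omega$. If $(1-GX)a=h$, we apply this to $a-h$ with $g=Xh$,
and obtain $\|a\|_\infty\le C(\omega)\|h\|_\infty$. The same estimate holds with
$X$ replaced by $tX$, uniformly in $0\le t\le1$. By the method of continuity,
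$1-GX$ is invertible on bounded continuous functions, and
\begin{equation}
\|(1-GX)^{-1}\|\le C(\omega).
\label{inv}
\end{equation}

Next take real $k$, a regular field, $X=i\lambda W$ and $g=0$. Choose
$\varphi_\pm=\pi/4\pm\omega/2$, and put $L=\tan(\pi/4+\omega/2)$. Now $Q$ is
non-increasing. Comparing its two ends, and discarding the evanescent parts of
the outgoing waves, we get
\[
L^{-1}\|(Sf)_+\|^2-L\|f_-\|^2\le L\|f_+\|^2-L^{-1}\|(Sf)_-\|^2 .
\]
This says that $\|S(\lambda)\|\le L$. By (\ref{vertex}) we may take
$\omega=\pi(1+\sqrt2)|\lambda|\beta$. Hence $S(\lambda)$ is holomorphic for
$|\lambda|\beta<\beta_0$, where $\beta_0=(\sqrt2-1)/2$, and
\begin{equation}
\|S(\lambda)\|\le
\tan\Big[\frac\pi4\Big(1+\frac{|\lambda|\beta}{\beta_0}\Big)\Big].
\end{equation}
On the circle $|\lambda|\beta=\beta_0n/(n+1)$ the right side is at most
$4(n+1)/\pi$. Cauchy's estimate gives
$\|S_n\|\le(4e/\pi)(n+1)(\beta/\beta_0)^n$. By (\ref{limit}), this bound passes
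from regular fields to all fields. We have proved the following.

\medskip\noindent\textbf{(A)} \emph{For every finite Hermitian matrix-valued
measure $\mu$, every $k>0$ and every $n\ge1$,}
\begin{equation}
\|S_n[\mu]\|\le4(n+1)\Big(\frac\beta{\beta_0}\Big)^n,\qquad
\beta_0=\frac{\sqrt2-1}2 .
\label{main}
\end{equation}
\emph{The Born series therefore converges in operator norm for
$|\lambda|\beta<\beta_0$, at a rate independent of the energy, of $N$ and of the
arrangement of the flux.}

\medskip
Since (\ref{main}) is a bound in operator norm, it holds uniformly for all the
partial wave amplitudes $j\to j'$, and it includes forward scattering.

\section{The exact amplitude and its partial waves}

We must still show that the sum is the physical $S$-matrix. Let $\mu$ be regular
and $\lambda$ real. Then $V=-\lambda\sigma_1w$ is bounded, and $H_\lambda$ is
self-adjoint on the domain of $H_0$. Take positive energy packets $\phi,\phi'$
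whose momentum wave functions are smooth and compactly supported in $p_x\ne0$.
Such packets are dense in the positive energy subspace. Changing variables from
$p_x$ to $E$ and using (\ref{free}), we can write
\begin{equation}
\phi(t)=e^{-itH_0}\phi=\int dE\,e^{-iEt}\phi_E,\qquad
\phi_E=\frac1{\sqrt{2\pi}}T_kZ_k^{-1}\Phi f_E,
\end{equation}
where $\|\phi\|^2=\int\|f_E\|^2dE$.

Because $V$ is supported in a vertical strip, integration by parts in $p_x$
shows that $\|V\phi(t)\|$ decays faster than any power of $|t|$. By Cook's
criterion the wave operators
$\Omega_\pm=\lim_{t\to\pm\infty}e^{itH_\lambda}e^{-itH_0}$ exist. The operator
$\mathbf S=\Omega_+^*\Omega_-$ satisfies
\[
\langle\phi',(\mathbf S-1)\phi\rangle=-i\int dt\,\Big\langle V\phi'(t),\,
\phi(t)-i\int_{-\infty}^tdt'\,e^{-i(t-t')H_\lambda}V\phi(t')\Big\rangle .
\]
The integrals converge absolutely. We insert $e^{-\epsilon(t-t')}$ and apply
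Plancherel's theorem in $t$, obtaining
\begin{equation}
\langle\phi',(\mathbf S-1)\phi\rangle=-2\pi i\lim_{\epsilon\downarrow0}
\int dE\,\big\langle\phi'_E,
[V-V(H_\lambda-E-i\epsilon)^{-1}V]\phi_E\big\rangle .
\label{stat}
\end{equation}

For bounded continuous $\hh_k$-valued functions $h,h'$, and $X=i\lambda W$,
define
\begin{equation}
\mathcal M_\kappa(\lambda)=\int dx\,
\big\langle h',\Gamma X(1-GX)^{-1}h\big\rangle,
\label{M}
\end{equation}
where $G$ and $W$ are taken at $\kappa$. Let $\kappa$ correspond to
$E+i\epsilon$, and choose
\[
h=Z_\kappa T_\kappa^{-1}T_kZ_k^{-1}\Phi f_E,\qquad
h'=\bar Z_\kappa(T_\kappa^*)^{-1}T_kZ_k^{-1}\Phi f'_E .
\]
By (\ref{mass}) and (\ref{dict}), the integrand of (\ref{stat}), including the
factor $-2\pi i$, equals $\mathcal M_\kappa(\lambda)$ for small $\lambda$. This
integrand is analytic near the whole real $\lambda$ axis. The equality therefore
persists for real $\lambda$ in any disc about the origin to which
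$\mathcal M_\kappa$ extends holomorphically.

By (\ref{inv}), $|\lambda|\beta<\beta_0$ is such a disc, and there
\begin{equation}
|\mathcal M_\kappa(\lambda)|\le C(|\lambda|\beta)\,\|h\|_\infty\|h'\|_\infty
\label{Mbound}
\end{equation}
uniformly in $\kappa$. As $\epsilon\to0$, we have $h\to\Phi f_E$ and
$h'\to\Phi f'_E$ uniformly, and $G(x)$ and $\Sigma_b$ converge strongly. So the
$n$-th Taylor coefficient of $\mathcal M_\kappa$ tends to
$\langle f'_E,S_nf_E\rangle$. Together with (\ref{Mbound}), this gives
$\mathcal M_\kappa(\lambda)\to\langle f'_E,(S(\lambda)-1)f_E\rangle$ and
justifies taking the limit inside (\ref{stat}). Combining this with
(\ref{limit}) and (\ref{main}), we arrive at the second result.

\medskip\noindent\textbf{(B)} \emph{Let $\lambda$ be real with
$|\lambda|\beta<\beta_0$. For a regular field, the sum of the Born series is the
exact $S$-matrix of $H_\lambda$ at the energy $(k^2+m^2)^{1/2}$. For an arbitrary
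field, it is the strong limit of the exact $S$-matrices of the smoothed fields
(\ref{smooth}), for every profile $\eta$.}

\medskip
For $N=1$ these results carry over to the Coulomb gauge. Let $\mu$ be smooth and
compactly supported, with total flux $\alpha=\int\mu$. The Hamiltonian in that
gauge is $e^{-i\lambda\chi}H_\lambda e^{i\lambda\chi}$, where
\[
\chi(\mathbf r)=\int\arctan\frac{y-y'}{x-x'}\,\mu(d\mathbf r').
\]
In any non-vertical direction $\theta$, $\chi$ tends at infinity to
$\alpha\vartheta(\theta)$, with $\vartheta(\theta)=\arctan(\tan\theta)$. This
function has period $\pi$, so incoming and outgoing packets acquire the same
phase, and
\begin{equation}
S^C(\lambda)=e^{-i\lambda\alpha\vartheta}\,S(\lambda)\,
e^{i\lambda\alpha\vartheta}.
\label{gauge}
\end{equation}
The relation survives the limit in (B). The outer factors are entire in
$\lambda$, so the expansions of $S^C$ and $S$ have the same radius of
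convergence.

We can now identify all the terms for one solenoid, using Hagen's result
\cite{hagen1}: for a rotationally symmetric tube with $|\alpha|<1$, the phase
shift of the wave $j$ tends to $-\frac\pi2\alpha\sgn j$ as the radius tends to
zero. By (B),
\begin{equation}
S^C(\lambda)=e^{-i\pi\lambda\alpha\sgn j},\qquad
f_l^{(n)}=\frac{(-i\pi\alpha\sgn j)^n}{n!\,(2\pi ik)^{1/2}},\qquad
j=l+\tfrac12 .
\label{one}
\end{equation}
The case $n=1$ is the result of \cite{sp}, up to the overall sign noted there,
and the higher orders agree with \cite{hagen2}. Away from $\theta=\theta'$, the
kernel of (\ref{one}) is
\begin{equation}
S^C(\theta,\theta')=\frac{\sin\pi\lambda\alpha}{2\pi\sin\frac12(\theta-\theta')}.
\label{kernel}
\end{equation}

\section{The Born series for collinear solenoids}

Suppose now that $\mu$ is supported on the $x$ axis. Any pair of solenoids can be
placed in this way. We will remove the factor $1+\sqrt2$ by rotating $y$ into
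the complex plane, following the dilation method of \cite{ac}.

We may take $\eta$ in (\ref{smooth}) to be supported on the axis. It is then
enough to treat $w=\pi F(x)\sgn y$, with $F$ bounded and compactly supported and
$\int\|F\|dx=\beta$. We claim that $\mathcal M_\kappa$ extends holomorphically to
$|\lambda|\beta<1/2$ and obeys (\ref{Mbound}) there, uniformly for $\im\kappa>0$
and $|\kappa-k|<k/10$.

By linearity, we may assume that $h$ is supported in $0<s\xi<k$ and $h'$ in
$0<s'\xi<k$, with $s,s'=\pm1$. Write $\Sigma=\Sigma_0$. The operator
$\Pi_s=(1+s\Sigma)/2$ represents restriction to $sy>0$. Put
$X_1=-i\pi s\lambda F$ and $X_2=i\pi s'\lambda F$, so that
\[
X-X_1=2\pi is\lambda F\,\Pi_s,\qquad X-X_2=-2\pi is'\lambda F\,\Pi_{-s'} .
\]
The operators $X_1,X_2$ do not mix $a_+$ with $a_-$, or different values of
$\xi$. Hence $O_1=(1-GX_1)^{-1}$ and $O_2=(1-X_2G)^{-1}$ are given by Volterra
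series. They are entire in $\lambda$, are bounded in terms of $|\lambda|\beta$
alone, and preserve supports in $\xi$. For small $\lambda$, two applications of
the resolvent identity give
\begin{equation}
\begin{split}
X(1-GX)^{-1}={}&O_2X_2+O_2(X-X_2)O_1\\
&+O_2(X-X_2)(1-GX)^{-1}G(X-X_1)O_1 .
\end{split}
\end{equation}
The first two terms are entire and satisfy the required bound. The third
contributes $4\pi^2ss'\lambda^2\sum_{n\ge0}\lambda^nb_n$ to $\mathcal M_\kappa$,
where
\begin{equation}
b_n=\int dx\,\big\langle g',\Gamma\,\Pi_{-s'}(iGW)^nG\,\Pi_sg\big\rangle .
\end{equation}
Here $g=FO_1h$ and $g'=FO_2^*h'$ have the same $\xi$ supports as $h$ and $h'$,
and $\|g\|_1\le C\beta\|h\|_\infty$, $\|g'\|_1\le C\beta\|h'\|_\infty$. Since
$O_1$ and $O_2$ are entire, it suffices to show that for fixed $g,g'$ with these
supports the series converges and
\begin{equation}
\Big|\sum_n\lambda^nb_n\Big|\le C(|\lambda|\beta)\,\|g\|_1\|g'\|_1,
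\qquad|\lambda|\beta<\tfrac12 .
\label{bn}
\end{equation}
By density we may take $g,g'$ to be smooth and compactly supported in $(x,\xi)$,
with $\xi$ inside the open intervals.

Put $\psi=1_{sy>0}Z^{-1}g$, $\psi'=1_{s'y<0}\bar Z^{-1}g'$ and
$R=(D_0-\kappa)^{-1}$. By (\ref{dict}),
\[
b_n=-i\big\langle\psi',\sigma_1(R\sigma_1w)^nR\sigma_1\psi
\big\rangle_{L^2(\mathbb R^2)} .
\]
A dilation $y\to e^\zeta y$ leaves $w$ unchanged. For real $\zeta$ we may
therefore replace $\psi$, $\psi'$ and $R$ by
\[
e^{\zeta/2}\psi(x,e^\zeta y),\qquad
e^{\bar\zeta/2}\psi'(x,e^{\bar\zeta}y),\qquad
(\sigma_1p_x+e^{-\zeta}\sigma_2p_y-\kappa)^{-1}.
\]
Let $\gamma=\pi/2-\arg\kappa$. The resulting expression is continuous in the
strip $0\le\im\zeta\le\gamma$ and analytic inside it, for two reasons. First,
$\psi$ contains only waves $e^{i\xi y}$ with $\xi y>0$, and $\psi'$ only waves
with $\xi y<0$, so both stay rapidly decreasing in $y$. Second,
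$p_x^2+e^{-2\zeta}p_y^2$ is elliptic with argument in $[-2\gamma,0]$, and never
equals $\kappa^2$. The expression is constant for real $\zeta$, hence throughout
the strip, and we may evaluate it at $\zeta=i\gamma$.

At this point the free equation is
\[
\partial_x\hat\psi=ie^{-i\gamma}\sigma_1(i|\kappa|-\sigma_2\xi)\hat\psi .
\]
It is diagonalized by $Z_{i|\kappa|}$, which is \emph{unitary} because $|z|=1$.
The multiplier $q$ becomes $ie^{-i\gamma}(|\kappa|^2+\xi^2)^{1/2}$, whose
imaginary part is positive. Thus (\ref{inv}) applies with
$\omega=\pi|\lambda|\beta$.

It remains to bound the rotated states. For $s=1$ and $y>0$,
\[
|\psi(x,e^{i\gamma}y)|\le C\int_0^kd\xi\,e^{-\xi y\sin\gamma}
\big(|z|+|z|^{-1}\big)|g(x,\xi)|,
\]
and $\sin\gamma>1/2$. On $(0,k/2)$ the weight is bounded, and the Laplace
transform is bounded on $L^2(0,\infty)$. On $(k/2,k)$ the square of the weight
has integral at most $Ck$, so this part is at most
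$C\sqrt k\,e^{-ky/4}\|g(x)\|$. The norm in $L^2(dy)$ is therefore at most
$C\|g(x)\|$, with an absolute constant. The case $s=-1$ and the state $\psi'$
are treated in the same way. This proves (\ref{bn}), and with it the claim.

We now take $h=\Phi f$ and $h'=\Phi f'$, apply Cauchy's estimate to
(\ref{Mbound}), let $\kappa\to k$, and use (\ref{limit}). The argument of section
4 needs only (\ref{Mbound}), so it also applies in the larger disc.

\medskip\noindent\textbf{(C)} \emph{For every $\beta_1\in(0,1/2)$ there is a
constant $C(\beta_1)$ such that}
\begin{equation}
\|S_n[\mu]\|\le C(\beta_1)\,(\beta/\beta_1)^n
\end{equation}
\emph{for all $n$, $k$, $N$ and all $\mu$ supported on the $x$ axis. The Born
series converges in norm for $|\lambda|\beta<1/2$, and (B) holds in this range
for profiles $\eta$ supported on the axis.}

\medskip
We turn to the question of whether $1/2$ can be improved. Let $\tau_i$ be Pauli
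matrices in colour space, and consider the two solenoids
\begin{equation}
\mu_{\epsilon,d}=F_1\delta_{(0,0)}+F_2\delta_{(d,0)},\qquad
F_1=\tfrac12\tau_3,\quad F_2=\epsilon\tau_1,
\end{equation}
with small $\epsilon>0$. As $d\downarrow0$, each $S_n[\mu_{\epsilon,d}]$ has a
strong limit $S_n^0$. By (\ref{Sn}) and the rule for coinciding points, $S_n^0$
is the Born term of the problem in which $q$ is set to zero and $F_1$, $F_2$ are
spread uniformly over $[0,1]$ and $[1,2]$. For small $\lambda$ that problem is
\begin{equation}
a(2)=e^{i\pi\lambda F_2\Sigma}e^{i\pi\lambda F_1\Sigma}a(0),\qquad
a_+(0)=f_+,\quad a_-(2)=f_- .
\label{two}
\end{equation}
For small real $\lambda$, define a small traceless Hermitian matrix $\Lambda$ by
\[
U=e^{i\pi\lambda F_1}e^{2i\pi\lambda F_2}e^{i\pi\lambda F_1}=e^{2\pi i\Lambda}.
\]
Since $\Sigma^2=1$, the operator in (\ref{two}) equals
\[
\big(e^{-i\pi\lambda F_2}e^{-i\pi\lambda F_1}e^{i\pi\Lambda}\big)\,
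e^{i\pi\Lambda\Sigma}.
\]
The bracket is a constant colour matrix and does not affect the condition
$a_-(2)=0$. So for $f_-=0$ the reflected wave is that of one solenoid with flux
$\Lambda$.

Take the incoming $\tilde f$ to be the indicator of $|\theta|<1$, and project the
outgoing wave on the indicator of $|\theta-\pi|<1$. By (\ref{gauge}) and
(\ref{kernel}), the result is the colour matrix $r(\Lambda)$, where
\[
r(\alpha)=\frac{\sin\pi\alpha}{2\pi}\int_{-1}^1\!\int_{-1}^1
\frac{\cos\alpha(\theta-\theta')}{\cos\frac12(\theta-\theta')}\,
d\theta\,d\theta' .
\]
This function is odd and entire, and $r(\frac12)=2/\pi$. If $\pm\alpha$ are the
eigenvalues of $\Lambda$, then
\begin{equation}
r(\Lambda)=\frac{r(\alpha)}{2i\sin2\pi\alpha}\,(U-U^{-1}),\qquad
\cos2\pi\alpha=\cos\pi\lambda\,\cos2\pi\epsilon\lambda .
\label{blow}
\end{equation}

Let $\lambda_\epsilon$ be a zero of $1+\cos\pi\lambda\cos2\pi\epsilon\lambda$
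nearest to $1$. By Hurwitz's theorem, $\lambda_\epsilon\to1$ as $\epsilon\to0$.
Continue (\ref{blow}) along the real axis to $\lambda=1$, where
$\alpha=\frac12-\epsilon$, and then along the segment to $\lambda_\epsilon$,
where $\alpha\to\frac12$. At the end point $\det U=1$ and
$\operatorname{tr}U=-2$, so $U=U^{-1}$ would force $U=-1$. This is impossible,
since $e^{2\pi i\lambda_\epsilon F_2}$ is not diagonal. Thus (\ref{blow}) is
unbounded along the path. It follows that \emph{no disc of radius greater than
one is a disc of convergence of $\sum\lambda^nS_n^0$ for all small $\epsilon$}.

This concerns the limit $d\to0$. To obtain an actual field with a divergent
series, we use a category argument of the kind known for power series on Banach
spaces \cite{bs}. We need Remez's inequality \cite{be}: a polynomial of degree
$n$ that is bounded by $C$ on a subset of $[0,1]$ of measure at least $1-\delta$
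is bounded on $[0,1]$ by $C\varrho^n$, where
$\varrho=(1+\sqrt\delta)/(1-\sqrt\delta)$. Taking matrix elements extends it to
operator-valued polynomials.

Work in the Banach space of traceless Hermitian $2\times2$ measures on the axis.
Fix $\ell>1$, put $\mu_*=\ell F_1\delta_{(0,0)}$, and choose $\delta$ so that
$\varrho^2<\ell$. Suppose that $\sup_n\|S_n[\mu_*+\nu]\|$ were finite for every
$\nu$ in a closed ball about $0$. For each integer $C$, consider those $\nu$ in
the ball for which
\[
\sup_n\|S_n[\mu_*+t\nu]\|\le C
\]
on a set of $t\in[0,1]$ of measure at least $1-\delta$. These sets of $\nu$ are
closed and cover the ball. By Baire's theorem one of them contains a ball, with
centre $\nu_0$ and radius $r_0$, say. For $\nu$ in it, Remez's inequality gives
$\|S_n[\mu_*+t\nu]\|\le C\varrho^n$ for all $t\in[0,1]$.

Now let $\|\nu'\|<\delta r_0$. The last bound applies to
$\mu_*+\nu'+t\nu_0=\mu_*+t(\nu_0+\nu'/t)$ for $\delta\le t\le1$. A second use of
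Remez's inequality reaches $t=0$ and gives
$\|S_n[\mu_*+\nu']\|\le C\varrho^{2n}$. With $\nu'=\ell F_2\delta_{(d,0)}$ this
reads
\[
\|S_n[\mu_{\epsilon,d}]\|\le C(\varrho^2/\ell)^n
\]
for all $d>0$ and all small $\epsilon$. Then $\sum\lambda^nS_n^0$ converges for
$|\lambda|<\ell/\varrho^2$, a contradiction. So there are fields with unbounded
Born terms arbitrarily close to $\mu_*$, whose total variation is $\ell/2$.

\medskip\noindent\textbf{(D)} \emph{For every $k>0$ and every $\beta_1>1/2$,
there is an $SU(2)$ field on the $x$ axis with $\beta<\beta_1$ and
$\sup_n\|S_n\|=\infty$. Its Born series diverges at $\lambda=1$. The constant
$1/2$ in (C) is therefore optimal.}

\section{Conclusions}

The success of the Born expansion for a Dirac particle in an AB field does not
depend on rotational symmetry or on exact solvability. For any planar field of
finite total absolute flux, every order is finite and independent of the profile
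used to smooth the field. Below $(\sqrt2-1)/2$ flux quanta, the series converges
to the exact $S$-matrix in all partial waves and at all energies, with an error
controlled by (\ref{main}). For collinear solenoids the threshold is exactly half
a flux quantum when non-Abelian fluxes are allowed.

Two constants remain undetermined. For arbitrary geometry, (A) and (D) place the
optimal threshold between $(\sqrt2-1)/2$ and $1/2$. The obstruction in (D) uses
non-commuting fluxes, so the optimal threshold for ordinary magnetic fields may
be larger.

\begin{thebibliography}{99}
\bibitem{ab} Y. Aharonov and D. Bohm, Phys. Rev. \textbf{115} (1959) 485.
\bibitem{feinberg} E. L. Feinberg, Sov. Phys. Usp. \textbf{5} (1963) 753;
E. Corinaldesi and F. Rafeli, Am. J. Phys. \textbf{46} (1978) 1185.
\bibitem{vera} F. Vera and I. Schmidt, Phys. Rev. D \textbf{42} (1990) 3591.
\bibitem{boz} M. Boz and N. K. Pak, \emph{Consistency of the Born approximation
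for the spin-1/2 Aharonov-Bohm scattering}, arXiv:hep-th/0004162.
\bibitem{hagen1} C. R. Hagen, Phys. Rev. Lett. \textbf{64} (1990) 503.
\bibitem{sp} M. S. Shikakhwa and N. K. Pak, \emph{Partial wave analysis of the
first order Born amplitude of a Dirac particle in an Aharonov-Bohm potential},
arXiv:hep-th/0302169.
\bibitem{hagen2} C. R. Hagen, Phys. Rev. D \textbf{52} (1995) 2466,
arXiv:hep-th/9503032.
\bibitem{kim} S.-J. Kim, Phys. Lett. B \textbf{343} (1995) 244.
\bibitem{gomes} M. Gomes, L. C. Malacarne and A. J. da Silva, \emph{Non-Abelian
Aharonov-Bohm scattering of spin 1/2 particles}, arXiv:hep-th/0004168.
\bibitem{stovicek} P. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Scattering on a finite
chain of vortices}, Duke Math. J. \textbf{76} (1994) 303.
\bibitem{ito} H. T. Ito and H. Tamura, \emph{Aharonov-Bohm effect in scattering
by a chain of point-like magnetic fields}, Asymptot. Anal. \textbf{34} (2003)
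199.
\bibitem{bogomolny} E. Bogomolny, S. Mashkevich and S. Ouvry, J. Phys. A
\textbf{43} (2010) 354029; E. Bogomolny, \emph{Scattering on two Aharonov-Bohm
vortices}, arXiv:1508.04616.
\bibitem{zemach} C. Zemach and A. Klein, Nuovo Cimento \textbf{10} (1958) 1078;
T. Kato, Math. Ann. \textbf{162} (1966) 258.
\bibitem{dfs} P. D'Ancona, L. Fanelli and N. M. Schiavone, \emph{Eigenvalue
bounds for non-selfadjoint Dirac operators}, arXiv:2006.02778.
\bibitem{loran} F. Loran and A. Mostafazadeh, arXiv:1511.01404 and
arXiv:2109.06528.
\bibitem{hs} H. Helson and G. Szeg\H{o}, Ann. Mat. Pura Appl. \textbf{51} (1960)
107.
\bibitem{klaus} M. Klaus and J. K. Shaw, SIAM J. Math. Anal. \textbf{34} (2003)
759.
\bibitem{ac} J. Aguilar and J. M. Combes, Commun. Math. Phys. \textbf{22} (1971)
269.
\bibitem{bs} J. Bochnak and J. Siciak, Studia Math. \textbf{39} (1971) 77.
\bibitem{be} P. Borwein and T. Erd\'elyi, \emph{Polynomials and Polynomial
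Inequalities} (Springer, 1995), section 5.1.
\end{thebibliography}

\end{document}
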